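\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pa}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\maps}{\mathcal{F}}

\begin{document}
\title{Eliminating Probabilistic State Space Explosion in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
Fixing one outcome of every transition turns a probabilistic automaton into an ordinary transition system. We call the size of the largest reachable system obtained in this way the \emph{span} of the automaton. We prove that the maximal and minimal reachability probabilities of an acyclic automaton of span at most $W$ can be estimated within $\varepsilon$ in time $W^{O(\log^3(W/\varepsilon))}$, using only a simulator. The bound is independent of the number of states, which may be infinite, and nondeterminism is unrestricted. The proof rests on a separator theorem that decomposes every such automaton into optimal stopping problems, nested to logarithmic depth. If different transitions are made to share their random outcomes, the corresponding problem is PSPACE-hard.
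\end{abstract}

\section{Introduction}
The state space of a probabilistic system is large for two reasons. Nondeterminism contributes states for all interleavings and decisions, and probabilistic choice contributes states for all outcomes of the random draws. A traditional model checker faces only the first cause. Partial-order reduction~\cite{BGC04,DN04} and the confluence reduction of Timmer, Stoelinga and van de Pol~\cite{TSP11} also address the first cause: they discard transitions, but keep every outcome of those that remain.

In this paper we show that the second cause can be removed, at a quasi-polynomial price, when an additive error is acceptable. A \emph{resolution} of a probabilistic automaton (PA) fixes one outcome of each transition, and leaves a labelled transition system (LTS). The \emph{span} of the PA is the size of the largest reachable LTS arising in this way. Thus, it measures the work of a traditional model checker that is told how the dice fall. We estimate the optimal reachability probabilities of any acyclic PA in time quasi-polynomial in its span and in $1/\varepsilon$. Through unfolding, this covers step-bounded reachability in cyclic PAs as well.
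\\*[5pt]\noindent\textit{The two extreme cases.}
Without probabilistic choice, the span is the size of the system, and graph search suffices. Without nondeterminism, the span is the length of the longest path, and simulation suffices~\cite{YS02}. These methods do not combine directly. Searching a randomly sampled resolution lets the scheduler see outcomes before they occur. Drawing several outcomes per transition repairs this, but multiplies the explored state space at every step.
\\*[5pt]\noindent\textit{The general case.}
Our solution has three parts. First, we prove a separator theorem: after any state there is a small set of nodes such that, once their values are known, only problems of half the span remain. The values of these nodes are themselves such problems, with at most one exception, which we call a \emph{junction}. Second, we show that moving from junction to junction is an optimal stopping problem, and we solve such problems by simulation. Third, we detect separators on-the-fly. Sampling may miss part of a separator, so each recursive call also returns a bound on its own error, and these bounds guide the choice of junction.
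\\*[5pt]\noindent\textit{Related work.}
Partial-order reduction~\cite{BFHH11} and confluence~\cite{HT13} have been used to make simulation sound for nondeterministic models. They apply when all nondeterminism encountered is spurious. Scheduler sampling~\cite{LST14} allows arbitrary nondeterminism, but only bounds the maximal probability from below. Partial exploration~\cite{BCC14,KM20} gives two-sided bounds, and needs a set of stored states that carries nearly all probability mass.

Sparse sampling~\cite{KMN02}, applied to verification in~\cite{LP15}, is independent of the number of states but exponential in the horizon $H$. Refinements exploit gaps between the values of actions~\cite{GVM16}, and a recent multilevel estimator needs $2^{O(H)}\varepsilon^{-O(1)}$ samples for two actions~\cite{Bel26}. Other methods share samples between branches by using transition densities~\cite{LI26}, which a simulator does not provide. Fixing the outcomes in advance is an established device in planning~\cite{KMN99,NJ00}, where it serves to evaluate a restricted class of schedulers.

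Closest to our result is the work of Chen and Goldberg~\cite{CG18} on optimal stopping, which corresponds to one particular family of PAs of span $O(H)$. They obtain the bound $\exp(O(\varepsilon^{-2}))H^{O(1/\varepsilon)}$. A multiplicative scheme using stronger oracles, also exponential in $1/\varepsilon$, appears in~\cite{AAIKS26}. We know of no earlier subexponential bound for general PAs of polynomial span. Our separator argument borrows from augmenting-path proofs of Menger's theorem and from heavy-path decomposition~\cite{ST83}.

\section{Preliminaries}

\subsection{Probabilistic automata and their values}
We use PAs in the sense of Segala~\cite{Seg95}. A PA $\pa$ has a countable set of states, an initial state $s^0$, and countably many transitions $(s,a,\mu)$, where $s$ is a state, $a$ an action and $\mu$ a probability distribution over states. Every state without outgoing transitions carries a \emph{payoff} in $[0,1]$.

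\begin{definition}[Graph of a PA]
The \emph{nodes} of $\pa$ are its reachable states and transitions. The successors of a state are its outgoing transitions, and those of a transition $(s,a,\mu)$ are the states in the support of $\mu$. Transitions are called \emph{chance nodes}, states with successors \emph{choice nodes}, and other states \emph{terminal}.
\end{definition}
Throughout, this graph is acyclic and its paths have bounded length. The \emph{height} $h(x)$ is the largest number of edges on a path from $x$. We add an isolated terminal node $\bot$ with payoff $0$. For a bounded function $d$ on nodes, $(Md)(x)$ denotes the supremum of $d$ over the successors of a choice node $x$, its expectation over the successors of a chance node $x$, and $0$ if $x$ is terminal.

\begin{definition}[Values]
Let $C$ be a set of nodes, called \emph{exits}, let $v\colon C\to\mathbb{R}$ be bounded, and let $\sigma\in\mathbb{R}$. Exits and terminal nodes are \emph{end nodes}. We define
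\[
V^\sigma_{C,v}(x)=\begin{cases}
v(x)&\text{if }x\in C,\\
\text{the payoff of }x&\text{if }x\notin C\text{ is terminal},\\
\sigma+(MV^\sigma_{C,v})(x)&\text{otherwise.}
\end{cases}
\]
For $C=\emptyset$ and $\sigma=0$ we write $V$. The \emph{value} of $\pa$ is $V(s^0)$.
\end{definition}
The value is the maximal expected payoff over all schedulers that continue until a terminal state. Making goal states terminal with payoff $1$, and setting other payoffs to $0$, gives maximal reachability probabilities. Complementing the payoffs gives minimal ones. The bias $\sigma$ will only serve to absorb numerical errors.

By induction on height, $V^\sigma_{C,v}(x)$ is nondecreasing and convex in $v$. Also, no value changes if a node is turned into an exit carrying its own value.

\subsection{Simulators}
An algorithm receives $s^0$ and a \emph{simulator}. For any node seen before, the simulator reports its kind, and returns its payoff, its list of successors, or an independently drawn successor, as appropriate. Nodes can be stored and tested for equality. These operations, arithmetic operations and the algorithm's own random choices count as one step each. A process-algebraic specification such as those of~\cite{TSP11} provides a simulator whenever its distributions can be sampled.

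We repeatedly use Hoeffding's inequality: the mean of a variable with range of length $L$ can be estimated within $\alpha$, with failure probability $\varphi$, from $O(L^2\alpha^{-2}\log(1/\varphi))$ samples. An \emph{upper $\alpha$-estimate} of $b$ is a number in $[b,b+\alpha]$. It is obtained at the same cost, by shifting an estimate of accuracy $\alpha/2$.

\section{The span of a probabilistic automaton}

\begin{definition}[Resolutions and span]
A \emph{resolution} $\rho$ selects one successor of every chance node. We write $R_\rho(s,C)$ for the set of nodes reachable from $s$ along paths that contain no node of $C$ and follow $\rho$ at chance nodes. This set is empty if $s\in C$. Let
\[
\spn(s,C)=\sup_\rho |R_\rho(s,C)|.
\]
The \emph{span} of $\pa$ is $\spn(s^0,\emptyset)$.
\end{definition}
The span depends only on the graph. It is at most the number of nodes, and at most the size of the largest search tree with one outcome per transition. It can be exponentially smaller than both (Section~\ref{sec:case}).

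\begin{example}
A player calls heads or tails, after which a fair coin is tossed. This gives a state with two transitions, each leading to a win with probability $\frac12$. The value is $\frac12$, although a win is reachable in three of the four resolutions. So, the value is not the average of the values of the resolutions.\qed
\end{example}

Our main result is that the size of the resolutions nevertheless controls the cost of approximating the value.

\begin{theorem}\label{thm:main}
There is a randomised algorithm that, given a simulator for an acyclic PA, an integer $W\geq2$ bounding its span, and $\varepsilon,\zeta\in(0,\frac12]$, outputs a number within $\varepsilon$ of the value with probability at least $1-\zeta$. It takes
\[
W^{O(\log^3(W/\varepsilon))}\cdot\log(1/\zeta)
\]
steps. The constant in the exponent is absolute.
\end{theorem}

\begin{corollary}\label{cor:sched}
A scheduler whose expected payoff is within $\varepsilon$ of the value can be executed using $W^{O(\log^3(W/\varepsilon))}$ steps per decision.
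\end{corollary}

For reachability within $H$ steps in a cyclic PA, the theorem applies after adding a step counter, with $W$ bounding the span of the resulting PA. At least $\Omega(W)$ steps are needed in general, since a single rewarding transition may be hidden among $\Omega(W)$ others.

\subsection{Combination with confluence reduction}
Following~\cite{TSP11}, a set $c$ of $\tau$-transitions with a single target each is \emph{strongly probabilistically confluent} if it has the following property. For each transition of $c$ from $s$ to $t$, and each other transition $(s,b,\mu)$, there is a transition $(t,b,\nu)$ such that $\nu$ arises from $\mu$ by moving every state of its support along a transition of $c$. To \emph{prioritise} $c$ is to keep, in each state that enables a transition of $c$, only one such transition.

\begin{proposition}\label{prop:conf}
In an acyclic PA of finite span, prioritising a strongly probabilistically confluent set preserves the maximal probability of performing a given visible action, and does not increase the span.
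\end{proposition}
Hence, Theorem~\ref{thm:main} may be used with the span that is left after confluence reduction. Neither the original nor the reduced state space has to be generated.

\subsection{Shared outcomes}
A resolution chooses the outcomes of different transitions separately. One could hope to count only those resolutions in which all transitions read their outcomes from a common random tape. The next proposition shows that a quasi-polynomial algorithm for this smaller parameter would give one for all of PSPACE. It is a reformulation of the interactive proofs of Shamir and Shen~\cite{Sha92,She92}.

\begin{proposition}\label{prop:tape}
From a quantified Boolean formula one can construct, in polynomial time, a number $r$, a finite set $F$ and a polynomial-time simulator for an acyclic PA with the following properties.
\begin{itemize}
\item Every run has at most $r$ transitions, and each draws a uniform element of $F$.
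\item For all $z\in F^r$, the resolution in which every $i$-th draw yields $z_i$ has polynomially many reachable nodes.
\item The value is $1$ if the formula is true, and at most $\frac13$ otherwise.
\end{itemize}
\end{proposition}

From now on, we fix an acyclic PA of span at most $W$.

\section{Decomposition using junctions}

\subsection{The separator theorem}
If two branches of a nondeterministic choice each reach more than half of the span, then they must meet. Otherwise, their resolutions could be combined into one that is too large. The following theorem turns this observation into a decomposition.

\begin{theorem}\label{thm:sep}
Let $s\notin C$ be a choice node with $\spn(s,C)<2w$. Then there are a set $Z$ of at most $W$ proper descendants of $s$ and a node $y\in Z\cup\{\bot\}$ such that
\[
\spn\big(x,(C\cup Z)\setminus\{x\}\big)<w
\]
for every node $x\neq s$ reachable from $s$ along a path avoiding $C\cup\{y\}$.
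\end{theorem}
Thus, once a value is assumed for the junction $y$, the value of $s$ follows by solving problems of span below $w$. Only the single number at $y$ is passed on to a problem whose span may be as large as before.

\subsection{Random resolutions}
We will look for $Z$ and $y$ by sampling. Let $R(s,C)$ be the set $R_\rho(s,C)$ for a resolution $\rho$ that draws the outcome of each chance node independently, according to its distribution. Graph search samples this set in time polynomial in $W$. For a node $x$ and a set $D$ of nodes, we write
\[
p_{s,C}(x)=\Pr[x\in R(s,C)],\qquad p_{s,C}(D)=\Pr[R(s,C)\cap D\neq\emptyset].
\]
Rare nodes of $Z$ will be missed, and then the span of a subproblem need not be halved. The next definition measures how far it is from being so.

\begin{definition}[Defect]
For $k\geq0$, the \emph{$k$-defect} of $(s,C)$ is
\[
\kappa_k(s,C)=\inf\{\,p_{s,C}(D)\mid \spn(s,C\cup D)<2^k\,\}.
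\]
\end{definition}
The set $D=\{s\}$ always qualifies, so $\kappa_k(s,C)\in[0,1]$. Moreover, $\kappa_0(s,C)=1$ if $s\notin C$, and $\kappa_k(s,C)=0$ if $\spn(s,C)<2^k$.

\section{Optimal stopping}\label{sec:stop}
The value at a choice node is a convex function of the value at its junction. Following the junctions therefore gives up to $W$ convex functions, separated by expectations. Plain nested sampling would take exponential time on these. We evaluate them as one stopping problem instead.

Let $1/\theta$ be an integer, and $\Gamma=\{0,\theta,2\theta,\dots,1\}$. We write $\maps$ for the set of convex, nondecreasing, $1$-Lipschitz functions $[0,1]\to[0,1]$ that are linear between consecutive points of $\Gamma$. For $f\in\maps$ and $t\in\Gamma$, let $\mu_f(t)$ be the increase of the slope of $f$ at $t$, taking the slope to be $0$ to the left of $0$ and $1$ to the right of $1$. Then $\mu_f$ is a probability distribution, and
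\begin{equation}\label{eq:mix}
f(a)=f(1)-1+\sum_{t\in\Gamma}\mu_f(t)\max(a,t)\qquad(0\leq a\leq1),
\end{equation}
since both sides have the same slopes and agree at $1$. Applying $f$ therefore amounts to paying a fee of $1-f(1)$ and then being offered a random reward $t$ for stopping.

\begin{proposition}\label{prop:stop}
Let $X_1,\dots,X_T$ be a Markov chain on a countable set that can be simulated from any visited state. Let $g$ be a given reward function with values in $[0,1]$, and $\alpha,\varphi\in(0,\frac12]$. The supremum of $\E[g(X_\lambda)]$ over all stopping times $\lambda\leq T$ can be estimated within $\alpha$, with failure probability at most $\varphi$, using
\[
(T/\alpha)^{O(\log^2(1/\alpha))}\cdot\log(1/\varphi)
\]
simulated transitions and other steps.
\end{proposition}
The proof uses the view of optimal stopping as a maximum flow problem on a tree, due to Chen and Goldberg~\cite{CG18}. We build the flow by repeated doubling, as in parallel and distributed packing algorithms~\cite{LN93,KMW06}, which makes the error decrease geometrically.

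\section{On-the-fly detection of junctions}\label{sec:alg}
We now give the algorithm. Its parameters are
\begin{gather*}
k^*=\lfloor\log_2W\rfloor+1,\qquad A_k=(6W^2)^k,\qquad \theta=1/\lceil4W/\varepsilon\rceil,\qquad \eta=\theta/A_{k^*},\\
K=\lceil(W/\eta)\ln(W/\eta)\rceil,\qquad Q=(KW+1)(|\Gamma|KW^2+1),\qquad\varphi=\eta/Q.
\end{gather*}
We abbreviate $V^{2\theta}$ and $V^{-2\theta}$ to $V^+$ and $V^-$.

For a finite set $C$ and $v\colon C\to[0,1]$, the procedure $\Eval_k(s,C,v)$ returns an \emph{estimate} and a \emph{radius}, both in $[0,1]$. If $s$ is an end node, it returns its exact value and radius $0$. Otherwise, if $k=0$, it returns $(1,1)$. The remaining case uses the procedure $\Step_k$ below. Every call uses fresh randomness.

\subsection{Selecting a junction}
For a choice node $s\notin C$, the procedure $\Step_k(s,C,v)$ works as follows.
\begin{enumerate}
\item Sample $K$ independent resolutions $\rho_i$, generating only the parts reachable from $s$ outside $C$. The \emph{candidates} are $\bot$ and the nodes of $\bigcup_iR_{\rho_i}(s,C)\setminus\{s\}$. For each candidate $y$, put
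\[
Z_y=\bigcup_iR_{\rho_i}(s,C\cup\{y\})\setminus\{s\},\qquad C_{y,x}=(C\cup\{y\}\cup Z_y)\setminus\{x\}.
\]
\item For each candidate $y$ and each $t\in\Gamma$, compute functions $u_0,\dots,u_W$ on $C\cup\{y\}\cup Z_y$. They all equal $v$ on $C$ and $t$ at $y$. For $x\in Z_y$, let $u_0(x)=1$, and let $u_j(x)$ be the estimate returned by $\Eval_{k-1}(x,C_{y,x},u_{j-1})$, with $u_{j-1}$ restricted to $C_{y,x}$. Let $a_y(t)$ be the maximum of $u_W$ over the successors of $s$.
\item Let $e_y(x)$ be the largest radius returned for $y$ and $x$, over all $t$ and $j$. For each candidate $y$, use fresh samples of $R(s,C\cup\{y\})$ to compute a nonnegative upper $\eta$-estimate $b_y$ of
\[
\sum_{x\in Z_y}p_{s,C\cup\{y\}}(x)\,e_y(x),
\]
with failure probability at most $\varphi$.
\item Select a candidate $y$ with least $b_y$. Let $f$ be the greatest member of $\maps$ with $f\leq a_y$ on $\Gamma$. Return $(y,f,b)$, where $b=\min(1,b_y)$.
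\end{enumerate}
The function $f$ exists: it is the upper envelope of the affine functions with slope in $[0,1]$ that lie below $a_y$ on $\Gamma$. It can be read off from the lower convex hull of the points $(t,a_y(t))$.

\subsection{Following the junctions}
For fixed $k$, $C$ and $v$, we define two deterministic functions $U$ and $\beta$ by induction on height. At an end node, $U$ is the exact value and $\beta$ is $0$. At any other chance node, $U=MU$ and $\beta=M\beta$. At any other choice node $x$,
\begin{equation}\label{eq:U}
U(x)=\E[f(U(y))],\qquad\beta(x)=\eta+\E[\,b+p_{x,C}(y)\beta(y)\,],
\end{equation}
where $(y,f,b)$ is the random output of $\Step_k(x,C,v)$. Note that $0\leq U\leq1$.

To estimate $U(s)$, consider the following Markov chain on triples $(x,\gamma,t)$, starting in $(s,0,0)$.
\begin{itemize}
\item If $x$ is an end node, the chain stays put. The reward is $\gamma+\max(t,U(x))$.
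\item At another chance node, it draws a successor $x'$ and moves to $(x',\gamma,0)$.
\item At another choice node, it runs $\Step_k(x,C,v)$, draws $t'$ from $\mu_f$, and moves to $(y,\gamma+f(1)-1,t')$.
\end{itemize}
In the last two cases the reward is $\gamma+t$. An end node is reached within $W-1$ moves. By~\eqref{eq:mix} and induction on height, the optimal stopping value from $(x,\gamma,t)$ is $\gamma+\max(t,U(x))$. All rewards lie in $[-W,1]$. After rescaling them, Proposition~\ref{prop:stop} with $T=W$ and $\alpha=\theta/(W+1)$ estimates $U(s)$ within $\theta$.

To estimate $\beta(s)$, run the same chain. At each choice node $x$, add $\eta+b$ to a total, and continue only if $y$ occurs in a fresh sample of $R(x,C)$. The total lies in $[0,2W]$ and has mean $\beta(s)$.

Now $\Eval_k(s,C,v)$ returns an estimate of $U(s)$ within $\theta$, together with an upper $\eta$-estimate of $\beta(s)$ as its radius. Each is computed with failure probability at most $\varphi/2$, and then clipped to $[0,1]$.

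\begin{theorem}\label{thm:eval}
For all $k\leq k^*$ and all inputs, with probability at least $1-\varphi$ the output $(a,r)$ of $\Eval_k(s,C,v)$ satisfies
\begin{equation}\label{eq:inv}
V^-_{C,v}(s)\leq a\leq V^+_{C,v}(s)+r\qquad\text{and}\qquad r\leq A_k\big(\eta+\kappa_k(s,C)\big).
\end{equation}
\end{theorem}
The first part says that the radius is valid whichever junctions were selected. The second says that it is small whenever the defect is. Theorem~\ref{thm:main} follows by taking $k=k^*$, for which the defect is zero.

\section{Case study}\label{sec:case}
We illustrate the result analytically, on systems with random data. Take a finite acyclic \emph{control graph} with $N$ nodes, in which some chance nodes are \emph{draws} that produce a word. Each control node $\ell$ has a \emph{scope} $\mathit{sc}(\ell)$: the sequence of draws whose words are stored at $\ell$. The initial scope is empty. For an edge from $\ell$ to $\ell'$, we require $\mathit{sc}(\ell')$ to be a prefix of $\mathit{sc}(\ell)$, or of $\mathit{sc}(\ell)\,\ell$ if $\ell$ is a draw. A node of the PA is a control node together with its stored words. Guards, probabilities and payoffs may depend on these words in any way.

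The span of this PA is at most $N$. Indeed, under a fixed resolution each control node $\ell$ is reached with at most one sequence of words. This is clear if its scope is empty. If its scope ends in the draw $d$, the sequence consists of the words stored at $d$, unique by induction, followed by the outcome fixed there. Theorem~\ref{thm:main} thus gives a running time quasi-polynomial in the size of the model \emph{with its random data removed}.

For instance, consider a leader election with at most $n$ rounds. Each round starts with a beacon drawing an $n$-bit word, whose distribution depends on all earlier words. The parties then make an attempt, with arbitrary interleavings, decisions and private coins. The attempt either ends the protocol, or reaches a barrier where the local variables are reset. It may call subprotocols that draw further words and discard them on return. If the control graph of a round has $n^{O(1)}$ nodes, we obtain the bounds of Table~\ref{tab}. The algorithm is told nothing about rounds, scopes or barriers.

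\begin{table}
\centering
\caption{Worst-case bounds for $n$ rounds and $\varepsilon=n^{-O(1)}$.}\label{tab}
\begin{tabular}{l@{\qquad}l}
Quantity & Bound\\\hline
Number of states & $2^{\Omega(n^2)}$\\
Search tree with one outcome per transition & $2^{\Omega(n)}$\\
Span & $n^{O(1)}$\\
Running time by Theorem~\ref{thm:main} & $2^{O(\log^4n)}$
\end{tabular}
\end{table}

\section{Conclusions}
We showed that approximate reachability analysis of an acyclic PA is at most quasi-polynomially more expensive than exploring its largest resolution. The method allows arbitrary nondeterminism, needs only a simulator, and can be applied on top of confluence reduction.

The result is asymptotic. We have not implemented the algorithm, and its nested sampling is too expensive for practical use as it stands. When the span is close to the size of the state space or of the search tree, existing methods are faster. We leave open whether a polynomial bound holds, and whether the size of the largest resolution can be replaced by the expected size of a random one.

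\appendix
\section{Proofs}

\subsection{Basic lemmas}

\begin{lemma}\label{lem:mono}
The number $\spn(s,C)$ does not increase when $C$ grows. If $x$ is reachable from $s$ along a path avoiding $C$, then $\spn(x,C)\leq\spn(s,C)$. Moreover, $\spn(x,C)\leq W$ and $h(x)<W$ for all $x$ and $C$.
\end{lemma}
\begin{proof}
The first claim is immediate. By acyclicity, a path to $x$ repeats no node, and none of its nodes before $x$ is reachable from $x$. Any resolution $\rho$ can therefore be changed to follow this path without affecting $R_\rho(x,C)$. This proves the second claim. The last follows by taking $s=s^0$, and noting that every path is followed by some resolution.\qed
\end{proof}

\begin{lemma}\label{lem:prop}
Let $d$ and $e$ be bounded nonnegative functions on nodes, with $d=0$ on $C$ and $d\leq e+Md$ outside $C$. Then $d(s)\leq\sum_xp_{s,C}(x)e(x)$ for every node $s$.
\end{lemma}
\begin{proof}
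Let $S(s)$ be the right-hand side, which is the expected sum of $e$ over $R(s,C)$. It vanishes on $C$. For $s\notin C$, the set $R(s,C)$ contains $s$. It also contains $R(x,C)$ for every successor $x$ if $s$ is a choice node, and for the drawn successor if $s$ is a chance node. By acyclicity, these sets $R(x,C)$ do not contain $s$ and are independent of the draw at $s$. Hence $S\geq e+MS$ outside $C$, and $d\leq S$ follows by induction on height.\qed
\end{proof}

\begin{lemma}\label{lem:hit}
Let $s,x$ be nodes, $C,D$ sets of nodes, and $\kappa\in[0,1]$. Suppose that $\kappa\leq p_{x,C}(D)$ holds in case $x$ is reachable from $s$ along a path avoiding $C\cup D$. Then
\[
p_{s,C}(x)\cdot\kappa\leq\Pr[\,x\in R(s,C)\text{ and }R(s,C)\cap D\neq\emptyset\,].
\]
\end{lemma}
\begin{proof}
If there is no such path, then $x\in R(s,C)$ already implies that $R(s,C)$ meets $D$, and we use $\kappa\leq1$. Otherwise, note that the event $x\in R(s,C)$ depends only on draws at proper ancestors of $x$, whereas $R(x,C)$ depends only on draws at $x$ and its descendants. So, with probability $p_{s,C}(x)p_{x,C}(D)$, both $x\in R(s,C)$ and $R(x,C)\cap D\neq\emptyset$. In that case $R(x,C)\subseteq R(s,C)$.\qed
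\end{proof}

\begin{lemma}\label{lem:defect}
For all nodes $s$ and $y$, we have $p_{s,C}(y)\kappa_k(y,C)\leq\kappa_k(s,C)$. If $s\notin C$ is a chance node with distribution $\mu$, then also $\sum_x\mu(x)\kappa_k(x,C)\leq\kappa_k(s,C)$.
\end{lemma}
\begin{proof}
Take any $D$ with $\spn(s,C\cup D)<2^k$. It suffices to bound both left-hand sides by $p_{s,C}(D)$. If $y$ is reachable from $s$ avoiding $C\cup D$, then $\spn(y,C\cup D)<2^k$ by Lemma~\ref{lem:mono}, so $\kappa_k(y,C)\leq p_{y,C}(D)$. Lemma~\ref{lem:hit} now gives the first bound.

The second is trivial if $s\in D$, as then $p_{s,C}(D)=1$. Otherwise, every successor $x$ has $\spn(x,C\cup D)<2^k$, and thus $\sum_x\mu(x)\kappa_k(x,C)\leq\sum_x\mu(x)p_{x,C}(D)=p_{s,C}(D)$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}
\begin{proof}
All nodes and paths in this proof lie outside $C$. Call a node $x$ \emph{heavy} if $\spn(x,C)\geq w$, and \emph{light} otherwise. A \emph{junction} is a heavy node $y\neq s$ for which there are two paths from $s$ to $y$ without a common inner node. The paths may coincide if they consist of a single edge, so every heavy successor of $s$ is a junction.

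We first construct $Z$ and $y$ such that $Z$ contains all successors of $s$, and
\begin{equation}\label{eq:sep}
\spn\big(z,(C\cup Z)\setminus\{z\}\big)<w\qquad\text{for all }z\in Z\setminus\{y\}.
\end{equation}
If there is no junction, all successors of $s$ are light. We let $Z$ consist of them, and take $y=\bot$.

Otherwise, let $y$ be a junction of least height, with paths $\pi_1$ and $\pi_2$. No proper descendant of $y$ is a junction. Choose a resolution $\rho$ such that $R=R_\rho(y,C)$ has at least $w$ nodes. Let $Z$ consist of
\begin{itemize}
\item the successors of $s$,
\item the nodes of $\pi_1$ and $\pi_2$ other than $s$, and
\item the light nodes of $R$.
\end{itemize}
The inner nodes of $\pi_1$, those of $\pi_2$, and $R$ are pairwise disjoint, and $s$ is a choice node. So, a single resolution follows both paths and agrees with $\rho$ on $R$. Hence $|Z|\leq W$.

Condition~\eqref{eq:sep} is clear for light nodes. Let $z\in Z\setminus\{y\}$ be heavy. Then $z$ is an inner node of $\pi_1$ or $\pi_2$, or it is a successor of $s$ and therefore a junction. In both cases $z\notin R$. We choose a path $\pi_z$ from $s$ to $z$ and a path $\pi_y$ from $s$ to $y$ as follows. If $z$ lies on one of $\pi_1,\pi_2$, then $\pi_z$ is the prefix ending in $z$, and $\pi_y$ is the other path. Otherwise, $\pi_z$ is the edge from $s$ to $z$, and $\pi_y=\pi_1$. The two paths share only $s$, and all their other nodes are in $Z$. Moreover, $\pi_z$ avoids $R$, and $\pi_y$ meets $R$ only in $y$.

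Take any resolution $\rho'$, and let $R'=R_{\rho'}(z,(C\cup Z)\setminus\{z\})$. This set avoids $\pi_y$, and meets $\pi_z$ only in $z$. We claim that it is disjoint from $R$.

If not, follow a path in $R'$ from $z$ up to its first node $x$ in $R$. Then $x\neq z$, so $x\notin Z$. Consequently, $x$ is heavy and differs from $y$. Extend $\pi_z$ by this path, and extend $\pi_y$ by a path from $y$ to $x$ within $R$. The resulting paths from $s$ to $x$ have no common inner node. So $x$ is a junction and a proper descendant of $y$, a contradiction.

We can therefore form one resolution that follows $\pi_y$ and $\pi_z$, agrees with $\rho$ on $R$, and agrees with $\rho'$ on $R'$. It reaches all of $R\cup R'$ from $s$. Hence $|R|+|R'|<2w$, and so $|R'|<w$. This proves~\eqref{eq:sep}.

Finally, let $x\neq s$ be reachable from $s$ along a path avoiding $y$. The second node of this path is in $Z$. Let $z$ be its last node in $Z$, so that $z\neq y$. If $z=x$, we are done by~\eqref{eq:sep}. Otherwise $x\notin Z$, and Lemma~\ref{lem:mono} gives
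\[
\spn(x,C\cup Z)\leq\spn\big(x,(C\cup Z)\setminus\{z\}\big)\leq\spn\big(z,(C\cup Z)\setminus\{z\}\big)<w.
\]
This completes the proof.\qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stop}}
\begin{proof}
We write $\omega$ for a complete run of the chain and $u$ for a nonempty prefix of a run, both of positive probability. Let $c(u)$ be one minus the reward of the last state of $u$. It suffices to estimate $\mathit{OPT}=\inf_\lambda\E[c(u_\lambda)]$, where $u_\lambda$ is the prefix at which $\lambda$ stops. For a bounded function $F$ of runs, we call $\E[F\mid u]$ its \emph{load} at $u$. For every stopping time $\lambda$,
\begin{equation}\label{eq:tower}
\E\big[\E[F\mid u_\lambda]\big]=\E[F].
\end{equation}

\noindent\textit{The procedure.}
Let $m$ be least such that $\delta=2^{-m}\leq\alpha/8$, and put $\xi=\delta/(2m^2)$. We define a randomised procedure that collects an amount on a given run $\omega$, in phases $i=1,\dots,2m$. Phase $i$ performs tests $(i,0),\dots,(i,m-1)$ in order, and ends early if one of them fails. For each test $(i,j)$ that passes, it collects $2^j\delta$.

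Let $F_{i,j}(\omega)$ be the expected amount collected in phase $i$ by tests with index below $j$. Put $F_i=F_{i,m}$ and $G_i=F_1+\dots+F_i$, with $G_0=0$. For $0\leq j\leq m$, define
\[
q_{i,j}(u)=c(u)-\E[G_{i-1}+3F_{i,j}\mid u].
\]
Test $(i,j)$ estimates $q_{i,j}(u)$ within $\delta$ for every prefix $u$ of $\omega$, with total failure probability at most $\xi$. It passes if all estimates are at least $2\delta$. To obtain them, it samples continuations of $u$, and executes on each of these the part of the procedure preceding test $(i,j)$. The definition is therefore well-founded. All tests use fresh randomness.

\smallskip\noindent\textit{The collected amount is not too large.}
Each test in a phase is passed with at most the probability of the previous one, and collects twice as much. Hence $F_{i,j+1}\leq3F_{i,j}+\delta$. Fix a prefix $u$. If $q_{i,j}(u)\geq\delta$, it follows that the load of $G_{i-1}+F_{i,j+1}$ at $u$ is at most $c(u)$. If $q_{i,j}(u)<\delta$, then test $(i,j)$ passes with probability at most $\xi$ on any run through $u$, so it adds at most $\xi$ to the load at $u$. There are $2m^2$ tests, so $\E[G_{2m}\mid u]\leq c(u)+\delta$. By~\eqref{eq:tower}, $\E[G_{2m}]\leq\mathit{OPT}+\delta$.

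\smallskip\noindent\textit{Each phase makes progress.}
We claim that every run $\omega$ has a prefix $u$ with $q_{i,m}(u)<3\delta$. Otherwise $q_{i,j}(u)\geq3\delta$ for all $j$ and all its prefixes. All tests of phase $i$ then pass with probability at least $1-m\xi\geq\frac23$. The last one collects $\frac12$, so $F_i(\omega)\geq\frac13$. But then the prefix $u=\omega$ has $q_{i,m}(u)\leq1-3F_i(\omega)\leq0$, a contradiction.

Stopping at the first such prefix and using~\eqref{eq:tower}, we find
\[
\mathit{OPT}\leq\E[G_{i-1}]+3\E[F_i]+3\delta.
\]
For $\Delta_i=\mathit{OPT}-\E[G_i]$, this says that $\Delta_i\leq\frac23\Delta_{i-1}+\delta$. Since $\Delta_0\leq1$, we get $\Delta_{2m}\leq(\frac49)^m+3\delta\leq4\delta$. Thus $|\E[G_{2m}]-\mathit{OPT}|\leq\alpha/2$. The total amount collected lies in $[0,2m]$. Averaging it over $O(m^2\alpha^{-2}\log(1/\varphi))$ independent runs therefore gives the required estimate.

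\smallskip\noindent\textit{Cost.}
A test estimates $T$ means of variables with range $O(m)$, so it uses $(T/\alpha)^{O(1)}$ continuations. On each it executes every earlier test at most once. The cost of the $l$-th test is therefore $(T/\alpha)^{O(l)}$, and $l\leq2m^2=O(\log^2(1/\alpha))$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eval}}
We use induction on $k$. End nodes are immediate. So is the case $k=0$, because $V^-\leq1$, $V^+\geq0$, and $\kappa_0(s,C)=1$ for $s\notin C$.

Let $k\geq1$, assume the theorem for $k-1$, and fix $C$ and $v$. Call an execution of $\Step_k$ \emph{good} if all calls in its step~2 satisfy~\eqref{eq:inv}, and all estimates in its step~3 are accurate. There are at most $Q$ such calls and estimates. Each fails with probability at most $\varphi$, conditionally on everything before it. So, an execution is good with probability at least $1-\eta$.

For a choice node $s\notin C$, a candidate $y$ and $t\in\mathbb{R}$, let $V^\pm_t$ denote the biased values with exits $C\cup\{y\}$, where $C$ carries $v$ and $y$ carries $t$. Put $g^\pm_y(t)=(MV^\pm_t)(s)$. These functions are convex and nondecreasing, and
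\begin{equation}\label{eq:comp}
V^\pm_{C,v}(s)=g^\pm_y\big(V^\pm_{C,v}(y)\big)\pm2\theta.
\end{equation}
They are also $p_{s,C}(y)$-Lipschitz. To see this, take $t\leq t'$, and apply Lemma~\ref{lem:prop} to $d=V^\pm_{t'}-V^\pm_t$, with $e(y)=t'-t$ and $e=0$ elsewhere.

We first prove two lemmas about the output $(y,f,b)$ of $\Step_k(s,C,v)$.

\begin{lemma}\label{lem:sound}
In a good execution, $g^-_y\leq f\leq g^+_y+\theta+b$ on $[0,1]$.
\end{lemma}
\begin{proof}
Fix $t\in\Gamma$, and consider the functions $u_j$ computed for $y$ and $t$. We have $u_0\geq V^-_t$ on their domain. By~\eqref{eq:inv} and monotonicity of values, $u_{j-1}\geq V^-_t$ implies $u_j\geq V^-_t$. Hence $a_y(t)\geq g^-_y(t)$.

For an upper bound, extend $u_j$ to all nodes by $U_j=V^+_{C\cup\{y\}\cup Z_y,\,u_j}$, and extend $e_y$ by zero. At exits in $C\cup\{y\}$ and at terminal nodes, $U_j=V^+_t$ for $j\geq1$. At any other node $x$,
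\[
U_j(x)=2\theta+(MU_j)(x)\qquad\text{if }x\notin Z_y,
\]
and, by~\eqref{eq:inv} and acyclicity,
\[
U_j(x)\leq2\theta+(MU_{j-1})(x)+e_y(x)\qquad\text{if }x\in Z_y.
\]
Define
\[
d(x)=\max_{h(x)<j\leq W}\max\big(0,\,U_j(x)-V^+_t(x)\big).
\]
If $j>h(x)$, then $j-1$ exceeds the height of every successor of $x$. So $d\leq e_y+Md$ outside $C\cup\{y\}$, and $d=0$ on $C\cup\{y\}$. Lemma~\ref{lem:prop} yields
\[
a_y(t)-g^+_y(t)=U_W(s)-V^+_t(s)\leq d(s)\leq b_y.
\]

The linear interpolation of $\max(0,g^-_y)$ on $\Gamma$ belongs to $\maps$, and is at most $a_y$ on $\Gamma$. So $f$ dominates it, and by convexity it dominates $g^-_y$. On the other hand, $f\leq g^+_y+b_y$ on $\Gamma$. Rounding an argument down to $\Gamma$ lowers $f$ by at most $\theta$, and does not raise $g^+_y$. Hence $f\leq g^+_y+\theta+b_y$ on $[0,1]$. Since $f\leq1$ and $g^+_y\geq0$ there, we may replace $b_y$ by $b$.\qed
\end{proof}

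\begin{lemma}\label{lem:complete}
$\E[b]\leq5A_{k-1}W\big(\eta+\kappa_k(s,C)\big)$.
\end{lemma}
\begin{proof}
Take any $D$ with $\spn(s,C\cup D)<2^k$. We prove the bound with $p_{s,C}(D)$ in place of $\kappa_k(s,C)$. This is trivial if $s\in D$, since $b\leq1$. Otherwise, apply Theorem~\ref{thm:sep} to $s$, $C\cup D$ and $w=2^{k-1}$, obtaining $Z^*$ and $y^*$. These are fixed independently of the execution.

For $z\in Z^*$, put $q(z)=p_{s,C}(z)$ if $z=y^*$, and $q(z)=p_{s,C\cup\{y^*\}}(z)$ otherwise. Call $z$ \emph{rare} if $q(z)<\eta/W$. Let $D'$ consist of $D$ and the rare nodes. Let $y'=\bot$ if $y^*$ is rare, and $y'=y^*$ otherwise.

Suppose that $R(s,C\cup\{y'\})$ contains a rare node $z$. A path to $z$ either avoids $y^*$, in which case $z\in R(s,C\cup\{y^*\})$, or it contains $y^*$, in which case $y^*$ is rare and lies in $R(s,C)$. As $|Z^*|\leq W$, a union bound gives
\begin{equation}\label{eq:rare}
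p_{s,C\cup\{y'\}}(D')\leq p_{s,C}(D)+\eta.
\end{equation}

With probability at least $1-W(1-\eta/W)^K\geq1-\eta$, for every $z\in Z^*$ that is not rare, the event defining $q(z)$ occurs for some sampled resolution $\rho_i$. Assume that this happens, and that the execution is good. Then $y'$ is a candidate, and
\[
Z^*\subseteq Z_{y'}\cup\{y'\}\cup D'.
\]

Let $x\in Z_{y'}$ be reachable from $s$ along a path avoiding $C\cup\{y'\}\cup D'$. This path avoids $C\cup D\cup\{y^*\}$. Since $(C\cup D\cup Z^*)\setminus\{x\}\subseteq C_{y',x}\cup D'$, Theorem~\ref{thm:sep} gives $\spn(x,C_{y',x}\cup D')<2^{k-1}$. Therefore
\[
\kappa_{k-1}(x,C_{y',x})\leq p_{x,C_{y',x}}(D')\leq p_{x,C\cup\{y'\}}(D').
\]
So Lemma~\ref{lem:hit}, with the sets $C\cup\{y'\}$ and $D'$, applies to every $x\in Z_{y'}$. Summing its conclusion over $x$, and using $|R(s,C\cup\{y'\})|\leq W$, we get
\[
\sum_{x\in Z_{y'}}p_{s,C\cup\{y'\}}(x)\,\kappa_{k-1}(x,C_{y',x})\leq W\,p_{s,C\cup\{y'\}}(D').
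\]
In a good execution, $e_{y'}(x)\leq A_{k-1}(\eta+\kappa_{k-1}(x,C_{y',x}))$. Also, the numbers $p_{s,C\cup\{y'\}}(x)$ sum to at most $W$. Together with~\eqref{eq:rare} and the selection rule of step~4, this shows that
\[
b\leq b_{y'}\leq A_{k-1}W\big(2\eta+p_{s,C}(D)\big)+\eta.
\]
Our two assumptions fail with probability at most $2\eta$, and $b\leq1$ always. Hence $\E[b]\leq A_{k-1}W(2\eta+p_{s,C}(D))+3\eta$, which implies the claim.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:eval}]
We omit the subscripts $C,v$, and write $\kappa(x)$ for $\kappa_k(x,C)$. At end nodes, $V^-=U=V^+$ and $\beta=0$. We show by induction on height that every other node $x$ satisfies
\begin{gather}
V^-(x)+\theta\leq U(x)\leq V^+(x)-\theta+\beta(x),\label{eq:sand}\\
\beta(x)\leq6A_{k-1}W\,h(x)\,\big(\eta+\kappa(x)\big).\label{eq:beta}
\end{gather}
In particular, we may use $V^-\leq U\leq V^+ +\beta$ and~\eqref{eq:beta} at all nodes of smaller height.

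If $x$ is a chance node, then~\eqref{eq:sand} follows by averaging over its successors, since $V^\pm(x)=(MV^\pm)(x)\pm2\theta$. Likewise, \eqref{eq:beta} follows by averaging and Lemma~\ref{lem:defect}.

Let $x$ be a choice node, and $(y,f,b)$ the output of $\Step_k(x,C,v)$. In a good execution, Lemma~\ref{lem:sound}, equation~\eqref{eq:comp} and the Lipschitz bound give
\begin{align*}
f(U(y))&\geq g^-_y(V^-(y))=V^-(x)+2\theta,\\
f(U(y))&\leq g^+_y\big(V^+(y)+\beta(y)\big)+\theta+b\leq V^+(x)-\theta+b+p_{x,C}(y)\beta(y).
\end{align*}
In any other execution, each of these bounds on $f(U(y))$ is violated by at most $1$. This is because $f(U(y))\in[0,1]$, $V^-(x)+2\theta\leq1$ and $V^+(x)\geq2\theta$. Such executions have probability at most $\eta\leq\theta$. Taking expectations and using~\eqref{eq:U} proves~\eqref{eq:sand}.

Next, $h(y)\leq h(x)-1$, and $p_{x,C}(y)(\eta+\kappa(y))\leq\eta+\kappa(x)$ by Lemma~\ref{lem:defect}. With Lemma~\ref{lem:complete}, we obtain
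\[
\beta(x)\leq\eta+5A_{k-1}W\big(\eta+\kappa(x)\big)+6A_{k-1}W\,(h(x)-1)\big(\eta+\kappa(x)\big),
\]
which implies~\eqref{eq:beta}.

With probability at least $1-\varphi$, the output $(a,r)$ of $\Eval_k(s,C,v)$ has $|a-U(s)|\leq\theta$ and $\min(1,\beta(s))\leq r\leq\beta(s)+\eta$. By~\eqref{eq:sand}, we have $V^-(s)\leq a\leq V^+(s)+\beta(s)$. As also $a\leq1\leq V^+(s)+1$, the first part of~\eqref{eq:inv} holds. The second follows from~\eqref{eq:beta}, $h(s)\leq W-1$ and $A_k=6W^2A_{k-1}$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:sched}}
\begin{proof}
Run $\Eval_{k^*}$ on $s^0$ without exits. Since $2^{k^*}>W$, the defect is zero. By Theorem~\ref{thm:eval}, with probability at least $1-\varphi\geq\frac34$ the radius is at most $A_{k^*}\eta=\theta$, and the estimate lies in $[V^-(s^0),V^+(s^0)+\theta]$. The biased values differ from $V$ by at most $2\theta W$. So, the error is at most $(2W+1)\theta\leq\varepsilon$. The median of $O(\log(1/\zeta))$ independent runs has the required confidence.

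For the running time, put $L=\log(W/\varepsilon)$. Then $\log(1/\theta)=O(L)$, whereas $1/\eta$, $K$, $Q$ and $1/\varphi$ are all $2^{O(L^2)}$. Exit sets have at most $k^*(KW+1)$ elements. Thus, an execution of $\Step_k$ consists of $2^{O(L^2)}$ calls of $\Eval_{k-1}$ and other steps. By Proposition~\ref{prop:stop}, $\Eval_k$ uses $2^{O(L^3)}$ executions of $\Step_k$ and other steps to estimate $U(s)$. It uses $2^{O(L^2)}$ more to estimate $\beta(s)$. Each level of recursion therefore multiplies the cost by $2^{O(L^3)}$. There are $k^*=O(\log W)$ levels, for a total of $W^{O(L^3)}$.

For the corollary, at each choice node estimate the values of its at most $W$ successors within $\varepsilon/(4W)$, each with failure probability $\varepsilon/(2W^2)$. This is possible since $\spn(x,\emptyset)\leq W$ for every node $x$. Choose a successor with the greatest estimate. The expected loss in value is at most $\varepsilon/(2W)+\varepsilon/(2W)$ per decision, and a run has fewer than $W$ decisions.\qed
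\end{proof}

\subsection{Proof of Proposition~\ref{prop:conf}}
\begin{proof}
Deleting transitions cannot increase the span. Let $P(s)$ be the maximal probability of performing the given action $a$ from $s$. We show, by induction on the height of $s$, that $P(s)=P(t)$ for each transition of $c$ from $s$ to $t$. Clearly $P(s)\geq P(t)$. Any other transition $(s,b,\mu)$ is matched by a transition $(t,b,\nu)$ as in the definition of confluence. If $b=a$, both achieve probability $1$. Otherwise, the induction hypothesis for the states in the support of $\mu$ shows that $P$ has the same expectation under $\mu$ and $\nu$. Hence $P(s)\leq P(t)$.

After prioritising, every state with outgoing transitions thus retains an optimal one. A second induction on height shows that $P$ is unchanged.\qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tape}}
\begin{proof}
We may assume that the formula is closed and in prenex conjunctive normal form, with $n$ variables that each occur at most three times. To achieve the latter, replace the occurrences of a variable by fresh innermost existential copies, and link these to the original by a cycle of implications.

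Let $P_r$ be the product, over all clauses, of $1-\prod_l(1-l)$, where $l$ ranges over the literals of the clause and $\neg x$ is read as $1-x$. Following~\cite{She92}, obtain $P_{r-1},\dots,P_0$ by eliminating the quantifiers from the inside out, linearising all variables before each elimination. Each $P_{i-1}$ arises from $P=P_i$ by an operation on one variable $x_{(i)}=x$, namely one of
\[
P|_{x=0}P|_{x=1},\qquad1-(1-P|_{x=0})(1-P|_{x=1}),\qquad(1-x)P|_{x=0}+xP|_{x=1}.
\]
There are $r=O(n^2)$ operations. Every $P_i$ has degree at most $3$ in each variable, and $P_0$ is the truth value of the formula. Let $F$ be a prime field with $9r\leq|F|\leq18r$.

The states are triples $(i,a,c)$ with $a\in F^n$ and $c\in F$, read as the claim $P_i(a)=c$. The initial state is $(0,(0,\dots,0),1)$. A state $(i-1,a,c)$ has one transition for each univariate polynomial $q$ of degree at most $3$ for which the $i$-th operation, applied to $q$ and evaluated at $a$, gives $c$. This transition draws $z\in F$ uniformly, and leads to $(i,a[x_{(i)}:=z],q(z))$. A state $(r,a,c)$ has payoff $1$ if $P_r(a)=c$. All other payoffs are $0$. This PA can be simulated in polynomial time.

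From a true claim, choosing for $q$ the actual restriction of $P_i$ always leads to a true claim. From a false claim, every available $q$ differs from that restriction, so the next claim is true with probability at most $3/|F|$. The value is therefore $1$ for a true formula, and at most $3r/|F|\leq\frac13$ for a false one.

Finally, if every $i$-th draw yields $z_i$, then $a$ is determined by $i$. At most $(r+1)|F|$ states are then reachable, each with at most $|F|^4$ transitions.\qed
\end{proof}

\end{document}
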